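\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Thermal Pions at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I calculate the pole of the pion propagator in hot matter to three loops in two-flavour chiral perturbation theory, one order beyond the existing results. For massless pions, the self-energy is expressed at arbitrary momentum through two one-loop functions. For soft pions, and to first order in the quark mass, all integrals are done in closed form. The new terms in the squared velocity and in $M_\pi^2(T)/M_\pi^2$ contain neither a logarithm nor a higher-order coupling. They are $-1.105\cdot10^{-3}\,T^6/F^6$ and $-8.69\cdot10^{-4}\,T^6/F^6$. The three-loop terms in the two decay constants and in the damping rate of soft massless pions are also obtained.
\end{abstract}

\section{INTRODUCTION}

A pion of momentum $\vec p$ in a heat bath oscillates and decays with the complex frequency determined by
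\begin{equation}
(p^0)^2=\vec p^{\,2}+M_\pi^2+\Pi(p^0,\vec p\,),\qquad p^0=\omega(p)-\tfrac i2\gamma(p).
\end{equation}
At low temperature the self-energy $\Pi$ can be computed in chiral perturbation theory (CHPT). Schenk \cite{schenk} did this to two loops, and Mei{\ss}ner \cite{um} presented the result in terms of two- and three-pion forward amplitudes. Toublan \cite{tou} added the residues and worked out the chiral limit, where the velocity was also studied in \cite{pt,mv}. For soft massless pions the two-loop damping rate is $\gamma\simeq p^2T^3\ln(T/p)/9\pi F^4$ \cite{goi,smi,mv,tt}. Jeon and Ellis \cite{je} derived a formal multiple-scattering series to all orders, without evaluating it for pions. Although the quark condensate has been known to three loops since 1989 \cite{gerb}, to my knowledge the pion pole has remained at two loops (see the review \cite{rev}).

Here I supply the next order. I assume an equilibrium gas of pions near the chiral limit, $M_\pi\ll T$, and expand in $1/F^2$, with $F$ the pion decay constant in that limit. The massless self-energy is eq.(\ref{pole}). The explicit results for soft pions are eqs.(\ref{rt})--(\ref{gam}).

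An analogy explains why the calculation is manageable. In suitable variables, one pion obeys a linear wave equation in a medium whose dielectric constant is modulated by the other two. Three loops then require only the first three moments of this modulation.

\section{EFFECTIVE FIELD THEORY AT FINITE TEMPERATURE}

The Euclidean Lagrangian is \cite{gl}
\begin{equation}
{\cal L}=\tfrac12F^2(\partial_\mu U)^2-F^2M^2U^0-l_1(\partial_\mu U\cdot\partial_\mu U)^2-l_2(\partial_\mu U\cdot\partial_\nu U)^2+\ldots
\end{equation}
Here $U$ is a unit vector with $m+2$ components. QCD has $m=2$, but keeping $m$ free provides checks. I work in $d=3-2\epsilon$ space dimensions with the $\overline{\rm MS}$ measure. For $m=2$ one has $l_i=l_i^r+\gamma_i\lambda$, with $\gamma_1=1/3$, $\gamma_2=2/3$ and $\lambda=-(1/\epsilon+1)/32\pi^2$. An important combination is
\begin{equation}
\kappa=8l_1+4(m+2)l_2 .
\end{equation}

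From now on $F=1$. The symbol $\int_K$ denotes the Matsubara sum-integral, which vanishes on polynomials. With $G(x)=\int_Ke^{iKx}/K^2$ and $g=G(0)$, define
\begin{align}
g_{\mu\nu}&=\int_K\frac{K_\mu K_\nu}{K^2}, & h_{\mu\nu}&=\int_K\frac{K_\mu K_\nu}{K^4},\nonumber\\
B(q)&=\int_K\frac1{K^2(q-K)^2}, & V_{\mu\nu}(q)&=\int_K\frac{K_\mu K_\nu}{K^2(q-K)^2}.
\end{align}
The tensor $g_{\mu\nu}$ is traceless, $h_{ij}=\frac12g\delta_{ij}$ and $h_{00}=\frac12(2-d)g$. Furthermore
\begin{equation}
V_{\mu\mu}=g,\qquad V_{\mu\nu}q_\nu=\alpha q_\mu,\qquad \alpha=\tfrac12g+\tfrac14q^2B .
\label{Vid}
\end{equation}
With $Z_k=\zeta'(-k)/\zeta(-k)$ and $L=\ln(\mu/4\pi T)$, the standard expansions to order $\epsilon$ are
\begin{equation}
g=\frac{T^2}{12}[1+2\epsilon(L+1+Z_1)],\qquad g_{00}=-\frac{\pi^2T^4}{30}[1+2\epsilon(L+1+Z_3)].
\label{geps}
\end{equation}

For the soft limit I use a result of Son and Stephanov \cite{ss}. As $p,M\to0$ at fixed $T$ in the broken phase,
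\begin{equation}
\omega^2=v^2p^2+M_\pi^2(T),\qquad v^2=\rho_s/\rho_t,\qquad M_\pi^2(T)=M^2\Sigma/\rho_t .
\label{SS}
\end{equation}
Here $\Sigma=\langle\bar qq\rangle_T/\langle\bar qq\rangle_0$, $F^2\rho_t$ is the axial isospin susceptibility and $F^2\rho_s$ is the stiffness, all at $M=0$. The last two are the squared temporal and spatial decay constants. They form the tensor $\rho_{\mu\nu}={\rm diag}(\rho_t,\rho_s,\rho_s,\rho_s)$, the second derivative of the free energy density with respect to a constant Euclidean axial potential. Thus every graph can be evaluated at $M=0$.

The omitted terms in ${\cal L}$ do not matter at three loops. Those linear in $M^2$ affect $\Sigma=\langle U^0\rangle$ only at order $T^8$. The six-derivative terms enter the self-energy through a tadpole, that is, through a forward amplitude cubic in $P^2$, $P\cdot K$, $K^2$ and even in $K$. After integration this is of order $P^4$ and vanishes at $P^2=0$.

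\section{THREE-LOOP CALCULATION OF THE PION SELF-ENERGY}

\subsection{Propagation in a fluctuating medium}

Write $U=(\sqrt{1-y}\cos\theta,\sqrt{1-y}\sin\theta,\varphi)$, where $\varphi$ has $m$ components and $y=\varphi^2$. The measure is flat and
\begin{equation}
{\cal L}^{(2)}=\tfrac12(1-y)(\partial\theta)^2+\tfrac12(\partial\varphi)^2+\frac{(\partial y)^2}{8(1-y)} .
\end{equation}
I take $\theta$ as the pion field. Its inverse propagator has the form $P_\mu P_\nu\rho_{\mu\nu}(P)$. Since the axial potential enters as a shift of $\partial_\mu\theta$, $\rho_{\mu\nu}(0)$ is the static tensor defined above.

The $\theta$ propagator is the average of $[-\partial(1-y)\partial]^{-1}$ over $\varphi$. Expand it in $\delta y=y-\bar y$, where $\bar y=\langle y\rangle$. The fourth moment starts at four loops, and the third is needed only at leading order, where it is $8mG(x_{12})G(x_{23})G(x_{31})$. With $C(q)$ the two-point function of $\delta y$ and $k=P-q$,
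\begin{equation}
\rho_{\mu\nu}(P)=(1-\bar y)\delta_{\mu\nu}-\frac1{1-\bar y}\int_q\frac{C(q)k_\mu k_\nu}{k^2}-8m\int_q\frac{(V^2)_{\mu\nu}(q)}{k^2}+\rho^{(4)}_{\mu\nu}.
\label{rhoP}
\end{equation}
The last term contains the explicit ${\cal L}^{(4)}$ vertices.

To find $C$ and $\bar y$, integrate out $\theta$. With $b=\sqrt{1-y}$ one has $-\partial b^2\partial=b(-\partial^2+\partial^2b/b)b$. Expanding the determinant gives, to the order needed, the interaction
\begin{equation}
\frac12\int_Kw(K)|y_K|^2+\frac18\int_xy(\partial y)^2,\qquad w=\tfrac14(1+g)K^2-\tfrac18K^4B(K).
\end{equation}
The one-loop self-energy of $\varphi$ is $4\int_Kw(K)/(P-K)^2=gP^2$. The leading term $2mB$ of $C$ receives three corrections. They are $-4mgB$ from this self-energy, $-m^2q^2B^2$ from the chain of two bubbles, and $-4mgB+mq^2B^2$ from the exchange of $w$ across one bubble. Hence
\begin{equation}
C=2m(1-4g)B-m(m-1)q^2B^2 .
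\label{C}
\end{equation}

In the two-loop self-energy of $\varphi$, the term $g$ in $w$ cancels against the correction to the internal line. The six-field vertex gives $(m+2)g^2P^2$. What remains is the sunset
\begin{equation}
-\int_{q_1,q_2}\frac{\frac12(m+1)K_1^4+K_1^2K_2^2}{q_1^2q_2^2q_3^2},\qquad q_1+q_2+q_3=P,\quad K_i=P-q_i .
\end{equation}
By permutation symmetry its numerator can be replaced by $\frac m2K_1^4+\frac16(P^2+\sum q_i^2)^2$. On closing the $\varphi$ line, the second piece factorizes and gives $\frac53g^3$. The ${\cal L}^{(4)}$ tadpole adds $-\kappa P_\mu P_\nu g_{\mu\nu}$ to the self-energy of any pion. Altogether,
\begin{align}
\bar y/m&=g-g^2+(\tfrac23-m)g^3+\tfrac m2X+\kappa g_{\mu\nu}h_{\mu\nu},\label{ybar}\\
X&=\int_{P,q}\frac{q^4B(q)}{P^4(P-q)^2}.\nonumber
\end{align}

The condensate follows from the same input. Expand $U^0=\sqrt{1-\pi^2}$ for $m=2$. Then $\langle\pi^2\rangle=\frac32\bar y$ and $\langle(\pi^2)^3\rangle=105g^3$. The variance of $\pi^2$ is the integral of (\ref{C}) with $m\to3$, which is $6g^2-32g^3$. Thus
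\begin{equation}
\Sigma=1-\tfrac34\bar y-\tfrac{15}8g^2-\tfrac5{16}g^3 .
\label{Sig}
\end{equation}

Finally, with $f_{\mu\nu}=\partial_\mu\varphi\cdot\partial_\nu\varphi+\frac14\partial_\mu y\partial_\nu y+\ldots$, the terms of ${\cal L}^{(4)}$ containing $\theta$ are
\[
-(l_1+l_2)(1-y)^2(\partial\theta)^4-2(1-y)\partial_\mu\theta\partial_\nu\theta\,(l_1\delta_{\mu\nu}f_{\alpha\alpha}+l_2f_{\mu\nu}).
\]
The tadpole of the first term is dressed by $(1-2mg)(1+mg)$. For the second, $\langle(1-y)f_{\mu\nu}\rangle=m(1-mg)g_{\mu\nu}$. Both thus acquire the factor $1-mg$. Adding the sunset with one ${\cal L}^{(4)}$ vertex, and writing $R_{\mu\nu}=V_{\mu\nu}-\frac12q_\mu q_\nu B$, I obtain
\begin{equation}
\rho^{(4)}_{\mu\nu}=-(1-mg)\kappa g_{\mu\nu}-16m\int_q\frac{l_1R_{\alpha\alpha}k_\mu k_\nu+l_2k_{(\mu}R_{\nu)\alpha}k_\alpha}{k^2}.
\label{rho4}
\end{equation}

\subsection{The pole at arbitrary momentum}

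The pole leaves the light cone only at two loops. To three loops one may therefore divide $P_\mu P_\nu\rho_{\mu\nu}(P)$ by $1-mg$ and evaluate the loop terms at $P^2=0$. Put $\tilde V_{\mu\nu}=V_{\mu\nu}-\frac12g\delta_{\mu\nu}$. Relabelling the lines of a sunset shows that $\int_qPVP/k^2=\int_q(Pk)^2B/k^2$. For $m=2$ this gives
\begin{align}
\Pi&=-\kappa P_\mu P_\nu g_{\mu\nu}-\int_q\frac{{\cal N}}{k^2},\label{pole}\\
{\cal N}&=4(1+4g)(Pk)^2B+16P\tilde V^2P-2(Pk)^2q^2B^2\nonumber\\
&\quad+32(Pk)\left[l_1(Pk)R_{\alpha\alpha}+l_2PRk\right].\nonumber
\end{align}
The retarded continuation to $p^0=p$ is understood. The damping rate is $-{\rm Im}\,\Pi/p$. Doing the Matsubara sum, with $n_B(E)=1/(e^{E/T}-1)$,
\begin{equation}
\gamma(p)=\frac1{8\pi^2p}\int_{-\infty}^\infty E\,dE\int_{-1}^1d\cos\vartheta\;[1+n_B(E)+n_B(p-E)]\,{\rm Im}\,{\cal N}.
\label{cut}
\end{equation}
Here $k^2=0$, $q^0=p-E$ and $q^2=-2Pk=2pE(1-\cos\vartheta)$.

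The nonlocal divergences must cancel in (\ref{cut}). The pole parts of $B$ and $V_{\mu\nu}$ are $1$ and $\frac13q_\mu q_\nu-\frac1{12}q^2\delta_{\mu\nu}$, times $1/16\pi^2\epsilon$. On the cut, $PRk$ equals $PVP$ up to a polynomial, and permuting the three lines turns $q^2PVP$ into $-q^6B/8$. In units of $q^6B/16\pi^2\epsilon$, the terms with $\tilde V^2$, $B^2$, $l_1$ and $l_2$ then give $1-1+\frac23-\frac23=0$.

\subsection{Reduction of the static integrals}

At $P=0$, eq.(\ref{Vid}) makes the integral in (\ref{rho4}) proportional to $\int_qq_\mu q_\nu(g/q^2-B/2)=0$. Define
\[
W^{(j)}_{\mu\nu}=-\int_xG^{j+1}\partial_\mu\partial_\nu G,\qquad J=W^{(1)},\quad W=W^{(2)},\qquad S_{\mu\nu}=\int_q\frac{(V^2)_{\mu\nu}}{q^2}.
\]
The trace of $W^{(j)}$ is $g^{j+1}$. One also has $\int_qBV_{\mu\nu}=W_{\mu\nu}$ and $\int_qq_\mu q_\nu B^2=\frac43W_{\mu\nu}$. In terms of $A_{\mu\nu}=2mJ_{\mu\nu}+\kappa g_{\mu\nu}$, eq.(\ref{rhoP}) becomes
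\begin{align}
\rho_{\mu\nu}&=(1-\bar y)\delta_{\mu\nu}-(1-mg)A_{\mu\nu}+mN_{\mu\nu},\label{rho0}\\
N&=\tfrac43(m-1)W-4(m-2)gJ-8S.\nonumber
\end{align}

One identity disposes of both $J$ and $X$. Let $H=\int_Ke^{iKx}/K^4$ and $Y_j=\int_xG^j\,\partial_\mu\partial_\nu G\,\partial_\mu\partial_\nu H$. Expanding the numerators in momentum space gives
\[
Y_1=\tfrac34g^2,\qquad X=4Y_2-\tfrac43g^3 .
\]
On the other hand, $\partial_iH=-\frac12x_iG$ and $\partial^2H=-G$. With ${\cal D}=x_i\partial_i$ and a dot for $\partial_\tau$, these imply
\[
\partial_\mu G\,\partial_\nu G\,\partial_\mu\partial_\nu H=-\tfrac12(G+{\cal D}G)(\partial G)^2+\tfrac12(d-1)G\dot G^2 .
\]
Integrate $Y_j$ by parts once and insert this. The resulting integrals are
\begin{align*}
(j+1)\int_xG^j\partial_\mu G\,\partial_\nu G&=W^{(j)}_{\mu\nu},\\
j(j+1)\int_xG^{j-1}(\partial G)^2{\cal D}G&=\int_xG^{j+1}\partial^2{\cal D}G=(d-2)g^{j+1}+2W^{(j)}_{00},
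\end{align*}
where $\partial^2{\cal D}G=2\nabla^2G+d\,\delta(x)$ was used. Therefore
\[
2(j+1)Y_j=(d+j)g^{j+1}+[2-j(d-1)]W^{(j)}_{00}.
\]
The cases $j=1,2$ give
\begin{equation}
J_{00}=\frac{d-2}{d-3}\,g^2,\qquad X=\frac{2d}3g^3-\frac{4(d-2)}3W_{00}.
\label{JX}
\end{equation}
The first relation is an instance of the known factorization of two-loop sum-integrals \cite{dns}.

To treat $S$, let ${\cal P}_{\mu\nu}=q_\mu q_\nu/q^2$ and write $V=\alpha{\cal P}+\beta(1-{\cal P})+\hat V$, with $\beta=(g-\alpha)/d$. The part $\hat V$ is transverse, traceless and finite. Since $V^2=2\beta V+(\alpha-\beta)^2{\cal P}-\beta^2+\hat V^2$,
\begin{equation}
S=\frac{d^2+4d-1}{4d^2}\,gJ+\frac{d^2-4d+1}{12d^2}\,W+\frac{(d-1)^2}{4d^2}\,g^2h-\frac{g^3}{12d^2}+\hat S ,
\label{S}
\end{equation}
where $\hat S=\int_q\hat V^2/q^2$. At large $q$, $\hat V$ falls like $T^4/q^2$, so $\hat S$ can be evaluated at $d=3$. Three numbers remain: $W_{00}$, $\hat S_{00}$ and $\hat S_{\mu\mu}$.

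\subsection{Evaluation of the three-loop integrals}

I use the coordinate-space method of Arnold and Zhai \cite{az}. Choose units $2\pi T=1$, and put $u=1/8\pi^2$, $r=|\vec x|$, $c=\coth r$ and $z=c^2-1$. At $d=3$ one has $g=u/6$ and
\[
G=\frac ur\sum_ne^{-|n|r+in\tau},\qquad G^2=\frac{u^2}{r^2}\sum_n(|n|+c)e^{-|n|r+in\tau}.
\]
The frequency sums reduce to $s_k=\sum_n|n|^ke^{-2|n|r}$, which satisfy
\[
c=s_0,\quad z=2s_1,\quad cz=2s_2,\quad z^2=\tfrac43(s_3-s_1),\quad cz^2=\tfrac23(s_4-s_2).
\]
The Mellin transform of $s_k$ is $2^{1-a}\Gamma(a)\zeta(a-k)$. In a combination with no $1/r$ singularity the poles in $a$ cancel, together with the accompanying constant $\gamma_E+\ln2$. One can then integrate term by term, drop pure powers, and use
\begin{equation}
\int_0^\infty\frac{s_k\,dr}{r^{j+1}}\to\frac{2(-2)^j}{j!}\zeta(-j-k)\Big(Z_{j+k}+\sum_{i=1}^j\frac1i\Big),\qquad\int_0^\infty s_2\,dr\to-\frac1{12}.
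\label{rule}
\end{equation}
Only the combination $\Delta=Z_1-2Z_3+Z_5=0.838588$ will appear.

\medskip

Consider first $W_{00}-3gJ_{00}=3\int_x(G^2-2gG)\dot G^2$. Split the integral at a small radius $r=\delta$. Powers of $\delta$ cancel between the two regions. Outside, one may set $d=3$, and the contribution is
\[
u^3\int dr\Big[\frac{7s_4+5s_2}{4r^2}-\frac{5s_3+s_1}{6r}\Big]=6g^3\Big(\Delta-\frac12\Big).
\]
Inside, write $G=G_{\rm v}+g+e_2+e_4+\ldots$, where $G_{\rm v}$ is the vacuum propagator and $e_k$ is a harmonic polynomial of degree $k$. The only term that is scale invariant at $d=3$ is $6G_{\rm v}\dot G_{\rm v}(\dot G_{\rm v}e_4+G_{\rm v}\dot e_4)$. Its spherical average vanishes for all $d$, by orthogonality of spherical harmonics.

This term still contributes, because the inner region is a cylinder. With $r=|x|\sin\chi$, the integral over $|x|$ gives $1/4\epsilon+\ln\delta-\ln\sin\chi$, and the last piece survives the average. At $d=3$, $G_{\rm v}=2u/x^2$ and $e_4=u(5\tau^4-10\tau^2r^2+r^4)/15120$. The inner contribution is then
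\[
-\frac{u^3}{315}\,\frac2\pi\int_0^\pi d\chi\,\sin^2\!\chi\,(16\cos^6\!\chi-32\cos^4\!\chi+11\cos^2\!\chi)\ln\sin\chi=-\frac{u^3}{315}\cdot\frac{29}{96}.
\]
Adding the two regions,
\begin{equation}
W_{00}=3gJ_{00}+\Omega g^3,\qquad\Omega=6\Delta-\frac{449}{140}=1.82438 .
\label{W}
\end{equation}

\medskip

Next consider $\hat S$. On the space orthogonal to $q$, the eigenvalues of $\hat V$ are $q^2\psi\,(1,-\frac12,-\frac12)$, with $\hat V_{00}=\vec q^{\,2}\psi$. Hence $\hat S_{00}=\int_q\vec q^{\,2}\psi^2$ and $\hat S_{\mu\mu}=\frac32\int_qq^2\psi^2$. From the definition of $\hat V$,
\begin{equation}
\psi=\Phi+\frac g{3q^2}+\frac B{12},\qquad\vec q^{\,2}\Phi=V_{00}-\frac g2-\frac{q_0^2}4B .
\end{equation}
For $r>0$ the second relation reads $-\nabla^2\Phi=\frac12(\dot G^2-G\ddot G)$. Write $\Phi=u^2\sum\Phi_n(r)e^{in\tau}$, and likewise for $\psi$. For $n\ge0$,
\[
-(r^2\Phi_n')'=\tfrac14\sum_l(2l-n)^2e^{-(|l|+|n-l|)r}=\tfrac14e^{-nr}\big[\tfrac13(n^3+2n)+n^2c+2nz+2cz\big].
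\]
The solution is $r^2\Phi_n'=\frac14e^{-nr}[\frac13(n^2+2)+nc+z]$. The integration constant is fixed by the limit of $\vec q^{\,2}\Phi$ at $\vec q\to0$, which is $0$ for $n\ne0$ and $-g$ for $n=0$. Adding the other two terms of $\psi$ gives the simple form
\begin{equation}
\psi_n'=-\frac{(r\eta_n)'}{6r^3},\qquad\eta_n=\bar c\,e^{-|n|r},\qquad\bar c=c-\frac1r-\frac r3 .
\end{equation}
Repeated partial integration yields, with $n\neq0$ in the first formula,
\[
\int r^2\psi_n^2\,dr=\frac1{36}\int\frac{\eta_n^2}{r^2}\,dr,\qquad\int r^2\psi_n'^2\,dr=\frac1{36}\int\Big(\frac{\eta_n'^2}{r^2}+\frac{4\eta_n^2}{r^4}\Big)dr .
\]
Summing over $n$, one finds $\int_qq_0^2\psi^2=6g^3I_1$ and $\int_q\vec q^{\,2}\psi^2=6g^3(I_1+I_2)$, with the convergent integrals
\[
I_1=\int_0^\infty\frac{\bar c^2s_2}{r^2}\,dr,\qquad I_2=\int_0^\infty\frac{dr}{r^2}\Big(c\bar c'^2-z\bar c\bar c'+\frac{4c\bar c^2}{r^2}\Big).
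\]
Up to pure powers, their integrands are respectively
\begin{align*}
&\frac{s_2}9-\frac{4s_3+2s_1}{9r}+\frac{s_4+4s_2}{3r^2}-\frac{4s_3+2s_1}{3r^3}+\frac{s_2}{r^4},\\
&\frac{2s_1-4s_3}{9r}+\frac{12s_4+6s_2+5s_0}{9r^2}-\frac{4s_3+12s_1}{3r^3}+\frac{2s_2+6s_0}{r^4}-\frac{14s_1}{r^5}+\frac{5s_0}{r^6}.
\end{align*}
The rule (\ref{rule}) gives $I_1=\frac1{27}(\Delta-\frac{347}{420})$ and $I_2=\frac4{27}(\Delta-\frac8{105})$. Thus $\hat S_{00}=(\frac5{27}\Omega+\frac{37}{108})g^3$ and $\hat S_{\mu\mu}=(\frac13\Omega+\frac5{12})g^3$. From (\ref{S}) and (\ref{W}),
\begin{equation}
S_{00}=\tfrac16W_{00}+\tfrac5{18}g^3,\qquad S_{\mu\mu}=\big(\tfrac13\Omega+\tfrac{37}{36}\big)g^3 .
\end{equation}

\medskip

Now insert everything in (\ref{ybar}) and (\ref{rho0}). Using $g_{\mu\nu}h_{\mu\nu}=-\frac12(d-1)gg_{00}$ and $(d-3)J_{00}\to g^2$, one finds
\begin{align}
\bar y/m&=g-g^2-gA_{00}+\big(\tfrac23-m-\tfrac23m\Omega\big)g^3,\qquad A_{\mu\mu}=2mg^2,\nonumber\\
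N_{00}&=\big[\tfrac43(m-2)\Omega-\tfrac{20}9\big]g^3,\qquad N_{\mu\mu}=-\big[\tfrac83(m+\Omega)+\tfrac{14}9\big]g^3 .
\label{fin}
\end{align}
All poles in $\epsilon$ and all dependence on $l_1,l_2$ have collected into the two-loop quantity $A_{00}$. For $m=2$, eqs.(\ref{geps}) and (\ref{JX}) show that it is finite:
\begin{equation}
A_{00}=(2-4\ell)g^2,\qquad\ell\equiv\ln\frac\Lambda T=L+\frac{48\pi^2}5(l_1^r+2l_2^r)+2Z_1-Z_3 .
\label{ell}
\end{equation}

\subsection{Damping of soft pions}

Let me now extract the terms of order $p^2$ from (\ref{cut}). For $q^0>0$,
\[
{\rm Im}\,B=\frac{\theta(-q^2)}{16\pi}+\frac T{8\pi|\vec q|}\ln\frac{1-e^{-(q^0+|\vec q|)/2T}}{1-e^{-|q^0-|\vec q||/2T}},
\]
and ${\rm Im}\,B$ is odd in $q^0$. The first term of ${\cal N}$ equals $(1+4g)q^4B$ and is dominated by $|E|\sim T$. Combining both signs of $E$, and writing $a=1-\cos\vartheta$, it contributes
\begin{align}
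&(1+4g)\frac{p^2T}{8\pi^3}\int_0^\infty dE\,E^2(-n_B')\int_0^2da\,a^2\Big[\frac E{4T}+\ln\frac{2T(1-e^{-E/T})}{pa}\Big]\nonumber\\
&\qquad=(1+4g)\frac{p^2T^3}{9\pi}\Big[\ln\frac Tp+\frac43-\frac{15\zeta(3)}{2\pi^2}\Big].
\label{g1}
\end{align}
The last two terms of ${\cal N}$ contribute at most $O(p^3)$, up to logarithms. For the remaining one, put $\xi=q^0/|\vec q|$ and decompose $\tilde V$ into its eigenspaces:
\[
P\tilde V^2P=\tfrac1{64}q^6B^2-a_L(q^2\Phi)^2+\tfrac14a_T\big(g+q^2\Phi+\tfrac14q^2B\big)^2,
\]
\[
a_L=\tfrac14(1-\xi^2)(p+E)^2,\qquad a_T=a_L-\tfrac14q^2 .
\]
Here $a_T\le p^2$ is the squared component of $\vec p$ transverse to $\vec q$. For $|E|\sim T$ the imaginary part is therefore $O(p^3)$ as well.

For $E\sim p$, the bubbles take their hard-thermal-loop form,
\[
q^2\Phi=-g(1-\xi^2)\phi,\qquad\phi=1-\frac\xi2\ln\frac{\xi+1}{\xi-1},
\]
and $q^2B$ is smaller by a factor $p/T$. Only $|\xi|<1$ gives an imaginary part at this order. The Bose factor becomes $Tp/Eq^0$, so this region contributes
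\[
\delta\gamma=\frac{2T}{\pi^2}\int_{-1}^1\frac{d\xi}\xi\int_0^{2p/(1+\xi)}\frac{|\vec q|\,d|\vec q|}{pE}\;{\rm Im}\,P\tilde V^2P,\qquad E=p-\xi|\vec q| .
\]
The integral converges, so there is no overlap with the hard region. Only the parts of the inner integrals that are even in $\xi$ are needed. They are $p^2(2+\xi^2-\frac13\xi^4)/(1-\xi^2)^2$ for $a_L$ and $p^2(1+\frac13\xi^2)/(1-\xi^2)$ for $a_T$. This leaves
\begin{align*}
\delta\gamma&=\frac{2Tg^2p^2}{\pi^2}\int_{-1}^1\frac{d\xi}\xi\,{\rm Im}\,{\cal F}(\xi+i0),\\
{\cal F}&=-(2+\xi^2-\tfrac13\xi^4)\phi^2+\tfrac1{12}(3+\xi^2)[(1-\xi^2)\phi^2-2\phi].
\end{align*}
The function ${\cal F}$ is analytic off the cut $[-1,1]$. The integral thus equals $\pi[{\cal F}(0)-{\cal F}(\infty)]=\pi(-\frac94-\frac1{12})$, and
\begin{equation}
\delta\gamma=-\frac{14}{3\pi}\,Tg^2p^2 .
\label{g2}
\end{equation}

\section{RESULTS AND DISCUSSION}

I now set $m=2$ and restore $F$. The expansion parameter is $t=T^2/12F^2$. The logarithm $\ell$ is defined in (\ref{ell}), and
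\[
\Omega=6\Big[\frac{\zeta'(-1)}{\zeta(-1)}-2\frac{\zeta'(-3)}{\zeta(-3)}+\frac{\zeta'(-5)}{\zeta(-5)}\Big]-\frac{449}{140}.
\]

\medskip

Consider first the static quantities. Eqs.(\ref{Sig}), (\ref{rho0}) and (\ref{fin}) give, up to $O(T^8)$,
\begin{align}
\rho_t&=1-2t+4\ell\,t^2-\big(16\ell-\tfrac{56}9-\tfrac83\Omega\big)t^3,\label{rt}\\
\rho_s&=1-2t-\tfrac43(\ell-1)t^2-\big(\tfrac{16}3\ell-\tfrac{44}9-\tfrac89\Omega\big)t^3,\\
\Sigma&=1-\tfrac32t-\tfrac38t^2-\big(6\ell-\tfrac{75}{16}-2\Omega\big)t^3 .
\end{align}
The $t^3$ terms of the decay constants are new. The last line is the series of Gerber and Leutwyler \cite{gerb}, with their logarithmic scale in closed form, $\ln(\Lambda/\Lambda_q)=\frac{25}{32}+\frac13\Omega$.

\medskip

The dispersion law follows from (\ref{SS}). To the same order,
\begin{align}
v^2&=1-\tfrac43(4\ell-1)t^2-\tfrac49(4\Omega-3)t^3,\label{vel}\\
\frac{M_\pi^2(T)}{M_\pi^2}\bigg|_{M\to0}&=1+\tfrac12t-\big(4\ell-\tfrac58\big)t^2-\big(\tfrac23\Omega+\tfrac{41}{144}\big)t^3 .\label{mass}
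\end{align}
The logarithm has dropped out of both three-loop terms, which equal $-1.910\,t^3$ and $-1.501\,t^3$. They are fixed by $F$ alone, and hold in any Lorentz-invariant theory with the same symmetry breaking pattern and no other massless fields. For general $m$, the three-loop term in $v^2$ is $-\frac29m[4m-11+4(2m-3)\Omega]t^3$.

As an illustration, take $F=88$ MeV and $\Lambda=2.3$ GeV \cite{tou}, and $T=100$ MeV. The successive terms are $1-0.178-0.002$ for $v^2$, and $1+0.054-0.138-0.002$ for the mass ratio. For $\rho_t$ they are $1-0.215+0.145-0.049$. The pole is thus much more stable at this order than the decay constants. This does not bound the four-loop terms, which can involve $\ell^2$.

\medskip

For the absorption of soft massless pions, eqs.(\ref{g1}) and (\ref{g2}) give
\begin{equation}
\gamma(p)=\frac{p^2T^3}{9\pi F^4}\Big[(1+4t)\Big(\ln\frac Tp+\frac43-\frac{15\zeta(3)}{2\pi^2}\Big)-\frac72t\Big].
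\label{gam}
\end{equation}
The corrections are of relative order $t^2$ and $p/T$, up to logarithms. The terms linear in $t$ are new. The factor $1+4t$ amounts to using the thermal decay constant in the two-loop rate, and the last term comes from the exchange of soft pion pairs in the medium. Since the loop expansion is made at fixed $p/T$, this formula does not apply in the hydrodynamic regime, where $p$ is below the collision rate $\sim T^5/F^4$.

\medskip

The calculation passes several checks.
\begin{itemize}
\item The divergences cancel on the cut at all momenta. In the static limit they cancel for every $m$ once $A_{00}$ is finite.
\item Through $t^2$, eqs.(\ref{rt}), (\ref{vel}) and (\ref{mass}) reproduce Toublan's results. His numerically evaluated constant, $7/60-K\simeq0.80$, is $2Z_1-Z_3-\ln4\pi=0.7937$. This decides in his favour the disagreement over the two-loop velocity reported in \cite{mv}.
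\item The term $-6\ell t^3$ in $\Sigma$ is the three-loop logarithm of \cite{gerb}.
\item Near $d=1$, the leading poles of $h$, $J$, $W$ and $S$ are $\frac12g$, $\frac12g^2$, $\frac12g^3$ and $\frac13g^3$ times $\delta_{\mu\nu}$, and $X\to\frac43g^3$. For $l_i=0$, eq.(\ref{rho0}) then collapses to $1-mg$, as the renormalization group of the two-dimensional sigma model requires.
\end{itemize}

\medskip

In summary, the pion pole in the chiral limit is now known to three loops at all momenta, and the soft dispersion law and damping rate are known in closed form. The quark mass has been included only to first order. For $M_\pi\sim T$ the two-loop result of \cite{schenk,um} remains the best available, and I have not addressed whether its $n_B^2$ term keeps the same form to all orders.

\end{document}
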